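\documentclass[11pt,reqno,centertags]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}

\title[A short proof of the Poincar\'e--Beckner inequality]{A short proof of the multicomponent Poincar\'e--Beckner inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the multicomponent Poincar\'e--Beckner inequality of Kondratyev, Monsaingeon and Vorotnikov, in its full generality. We deduce it from a product inequality that has an explicit constant and holds for all non-negative vector functions. The argument combines a sign property of matrices with positive principal minors and the ordinary Poincar\'e inequality, applied to one scalar function for each component.
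\end{abstract}
\maketitle

\vspace{10pt}

\textbf{MSC [2020] 26D10, 15B48, 46E35}

\section{Introduction}

Consider a bounded domain $\Omega\subset\mathbb R^d$, an $N\times N$ matrix field $A$ and an $\mathbb R^N$-valued field $\mathbf m$ on $\overline\Omega$. To a vector function $\mathbf u$ with non-negative components associate $\mathbf f=\mathbf m-A\mathbf u$. The subject of this note is the inequality
\begin{equation}
\label{eq:intro}
\int_\Omega\sum_{i=1}^N|f_i|^p\dx
\le C\int_\Omega\sum_{i=1}^N u_i\,(|f_i|^p+|\nabla f_i|^p)\dx .
\end{equation}

Some restriction on $\mathbf u$ is necessary. The right-hand side vanishes whenever $u_i\equiv0$ for $i$ in a nonempty set $I$ and $f_k\equiv0$ for $k\notin I$, while the left-hand side in general does not. Kondratyev, Monsaingeon and Vorotnikov \cite{KMV17} proved that, if certain determinants formed from $A$ and $\mathbf m$ are positive, these degenerate states are the only obstruction: \eqref{eq:intro} holds on any set of functions separated from them.

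For $p=2$ and symmetric $A$, inequality \eqref{eq:intro} compares a quadratic entropy with its production along a gradient flow of unbalanced optimal transport. It yields exponential convergence to equilibrium in a cross-diffusion model of interacting populations \cite{KMV16B}. A scalar version goes back to \cite{KMV16A}. Nonlinear scalar versions were obtained in \cite{KV1} by contradiction and in \cite{KV2} by a direct study of level sets. For $N>1$ we know of no proof other than the original one. That proof examines a sequence of counterexamples in three regimes and excludes two of them by estimating perimeters of unions of level sets. Its algebraic part uses the combinatorial structure of the polytope $\{\mathbf u\ge0,\ \mathbf f\ge0\}$, the Minkowski--Farkas theorem and compactness, and it gives no value for $C$.

We show instead that, for every $\mathbf u\ge0$ and every $j$, the right-hand side of \eqref{eq:intro} controls the product
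\[
\int_\Omega\min(u_j,1)\dx\,\int_\Omega|f_j|^p\dx
\]
with an explicit constant. The theorem of \cite{KMV17} follows in a few lines. The product estimate comes from the Poincar\'e inequality for the single function
\begin{equation}
\label{eq:phi}
\varphi=\min\bigl\{\sigma,\ \max(f_j,-f_1,\dots,-f_N)\bigr\},
\end{equation}
where $\sigma$ is a small constant. The point is that wherever $\varphi<\sigma$, it coincides with some $|f_k|$ whose weight $u_k$ exceeds $\sigma$.

The choice of $\varphi$ is indebted to \cite{KMV17}: its super-level sets are the merged sets of \cite[Section~4.5]{KMV17}, and the bound on $u_k$ is essentially \cite[Lemma~1]{KMV17}. We prove a sharper form of that lemma by a different and much shorter route. The structural hypotheses say that $A$ has positive principal minors, and still has them when any one column is replaced by $\mathbf m$. The lemma is then an instance of the sign property of such matrices due to Fiedler and Pt\'ak \cite{FP62}. No result of \cite{KMV17} is used in our proofs.

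Section~\ref{sec:main} contains the hypotheses and the two theorems. Three algebraic lemmas are stated in Section~\ref{sec:aux} and proved in the Appendix. We recall the Poincar\'e inequality in Section~\ref{sec:prelim}, prove the product estimate in Section~\ref{sec:product}, and deduce \eqref{eq:intro} in Section~\ref{sec:end}.

\section{The main results}
\label{sec:main}

We work under the hypotheses of \cite{KMV17}. Throughout, $1\le p<\infty$, and $\Omega\subset\mathbb R^d$ is a bounded connected open set satisfying the relative isoperimetric inequality
\begin{equation}
\label{eq:iso}
P(S;\Omega)\ge c_\Omega|S|^{\frac{d-1}{d}}
\qquad\bigl(S\subset\Omega,\ 0<|S|\le\tfrac12|\Omega|\bigr),
\end{equation}
where $P(S;\Omega)$ is the perimeter of $S$ in $\Omega$. Fix $\kappa>0$. A pair formed by a matrix $A=(a_{ij})\in M_N(\mathbb R)$ and a vector $\mathbf m\in\mathbb R^N$ is called \emph{admissible} if it meets the following three assumptions.

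\begin{assumption}
\label{a:bound}
$|a_{ij}|\le1/\kappa$ and $m_i\le1/\kappa$ for all $i,j$.
\end{assumption}

\begin{assumption}
\label{a:minors}
Every principal minor of $A$ is at least $\kappa$.
\end{assumption}

\begin{assumption}
\label{a:bordered}
Whenever $r\ge0$, $i_1<\dots<i_r$ and $j\notin\{i_1,\dots,i_r\}$,
\begin{equation}
\label{eq:bordered}
\begin{vmatrix}
a_{i_1i_1}&\cdots&a_{i_1i_r}&m_{i_1}\\
\vdots&\ddots&\vdots&\vdots\\
a_{i_ri_1}&\cdots&a_{i_ri_r}&m_{i_r}\\
a_{ji_1}&\cdots&a_{ji_r}&m_j
\end{vmatrix}\ge\kappa .
\end{equation}
\end{assumption}

\begin{remark}
The case $r=0$ gives $\kappa\le m_j\le1/\kappa$. In particular, $\kappa\le1$.
\end{remark}

A pair of functions $(A,\mathbf m)\in C^1(\overline\Omega;M_N(\mathbb R)\times\mathbb R^N)$ is admissible if its value at every point is. We always write $\mathbf f=\mathbf m-A\mathbf u$, and $\mathbf f_n=\mathbf m_n-A_n\mathbf u_n$ for sequences. Here is the result of \cite{KMV17} in its strongest form.

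\begin{theorem}[{\cite[Theorem~2]{KMV17}}]
\label{th:kmv}
Let $M>0$, let $\mathcal A$ be a family of admissible pairs of functions, and let $\mathbf U\subset W^1_p(\Omega;\mathbb R^N)$ consist of functions $\mathbf u\ge0$. Suppose that there do not exist a sequence $\{(A_n,\mathbf m_n)\}\subset\mathcal A$, an $L^p$-bounded sequence $\{\mathbf u_n\}\subset\mathbf U$ and a nonempty set $I\subset\{1,\dots,N\}$ with
\begin{equation}
\label{eq:degenerate}
u_{in}\to0\quad(i\in I),\qquad f_{kn}\to0\quad(k\notin I)\qquad\text{in measure.}
\end{equation}
Then there is a constant $C$ such that, for all $\mathbf u\in\mathbf U$ and $(A,\mathbf m)\in\mathcal A$,
\begin{equation}
\label{eq:kmv}
\int_\Omega\sum_{i=1}^N|f_i|^p\dx
\le C\int_\Omega\sum_{i=1}^N\min(u_i,M)\,(|f_i|^p+|\nabla f_i|^p)\dx .
\end{equation}
\end{theorem}

\begin{remark}
Taking a single pair for $\mathcal A$ and using $\min(u_i,M)\le u_i$, we obtain \eqref{eq:intro}, that is, \cite[Theorem~1]{KMV17}.
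\end{remark}

We derive Theorem~\ref{th:kmv} from an estimate that needs no separation hypothesis. Put
\[
\hat u_i=\min(u_i,1),\qquad
q=\sum_{i=1}^N\hat u_i\,(|f_i|^p+|\nabla f_i|^p).
\]

\begin{theorem}
\label{th:product}
There is a constant $C_0=C_0(\Omega,p,N,\kappa)$ such that, for every admissible pair $(A,\mathbf m)$ and every $\mathbf u\in W^1_p(\Omega;\mathbb R^N)$ with $\mathbf u\ge0$,
\begin{equation}
\label{eq:product}
\int_\Omega\hat u_j\dx\,\int_\Omega|f_j|^p\dx\le C_0\int_\Omega q\dx
\qquad(j=1,\dots,N).
\end{equation}
\end{theorem}

\begin{remark}
A value of $C_0$ is given in \eqref{eq:C0}. If no component of $\mathbf u$ vanishes identically, summing over $j$ gives \eqref{eq:intro} with $C=C_0\sum_j(\int_\Omega\hat u_j\dx)^{-1}$. The exponent $-1$ is optimal, as one sees by taking $N=1$, $A=1$, $\mathbf m=1$ and a small constant $\mathbf u$.
\end{remark}

\section{Auxiliary inequalities}
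\label{sec:aux}

The statements of this section concern constant matrices and vectors; they are proved in the Appendix. Write $|\mathbf v|_\infty=\max_i|v_i|$ and set
\[
\theta=\frac{\kappa^N}{N!},\qquad\sigma=\frac{\kappa\theta}{3},
\]
so that $\sigma\le\theta/3<1$.

The first lemma is a quantitative version of the fact that a matrix with positive principal minors cannot reverse the signs of all the coordinates of a vector \cite{FP62}. Estimates of this kind are familiar in linear complementarity theory \cite{MP90,CX06}, and the interpolating matrices in our proof are those used in \cite{CX06}.

\begin{lemma}
\label{lem:sign}
Let $G\in M_N(\mathbb R)$ have entries of modulus at most $1/\kappa$ and principal minors at least $\kappa$. For every $\mathbf v\ne0$ there is an index $i$ such that $v_i$ and $(G\mathbf v)_i$ are either both $\ge\theta|\mathbf v|_\infty$ or both $\le-\theta|\mathbf v|_\infty$.
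\end{lemma}

It has two consequences for an admissible pair $(A,\mathbf m)$, a vector $\mathbf u\ge0$ and $\mathbf f=\mathbf m-A\mathbf u$. The first sharpens \cite[Lemma~1]{KMV17} by adding the conclusion $u_i>\sigma$.

\begin{lemma}
\label{lem:key}
If $u_k\le\sigma$ and $f_k\le\sigma$ for some $k$, then $u_i>\sigma$ and $f_i<-\sigma$ for some $i$.
\end{lemma}

The second deals with large values of $\mathbf u$.

\begin{lemma}
\label{lem:growth}
There is a constant $K=K(p,N,\kappa)\ge1$ such that
\[
|\mathbf u|_\infty^p+\sum_{i=1}^N|f_i|^p\le K\Bigl(1+\sum_{i=1}^N\hat u_i|f_i|^p\Bigr).
\]
\end{lemma}

\section{Proof of the theorems}

\subsection{Preliminaries}
\label{sec:prelim}

We quote two textbook facts. First, if $g,h\in W^1_p(\Omega)$, then $\max(g,h)$ and $\min(g,h)$ belong to $W^1_p(\Omega)$, and
\begin{equation}
\label{eq:local}
\nabla g=\nabla h\quad\text{a.e. on }[g=h];
\end{equation}
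see \cite[Lemmas~7.6 and~7.7]{GT}. Second, every $g\in W^1_1(\Omega)$ satisfies the coarea formula $\int_\Omega|\nabla g|\dx=\int_{\mathbb R}P([g>t];\Omega)\dt$; see \cite[Theorem~3.40]{AFP}.

Hypothesis \eqref{eq:iso} enters only through the following form of the Poincar\'e inequality. We include the classical proof, which goes back to Maz'ya and Cheeger \cite{Maz,Che70}.

\begin{lemma}
\label{lem:poincare}
There is $C_P=C_P(\Omega,p)$ such that, for every bounded $\varphi\in W^1_p(\Omega)$ and every measurable $w\colon\Omega\to[0,1]$,
\[
\int_\Omega w\dx\,\int_\Omega|\varphi|^p\dx
\le C_P\int_\Omega\bigl(w|\varphi|^p+|\nabla\varphi|^p\bigr)\dx .
\]
\end{lemma}

\begin{proof}
Let $c$ be a median of $\varphi$ and let $\psi$ be the positive or the negative part of $\varphi-c$, so that $|[\psi>0]|\le\frac12|\Omega|$. With $L=|\Omega|^{1/d}/c_\Omega$, inequality \eqref{eq:iso}, the coarea formula and H\"older's inequality give
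\[
\|\psi\|_p^p=\int_0^\infty|[\psi^p>t]|\dt
\le L\int_0^\infty P([\psi^p>t];\Omega)\dt
=L\|\nabla(\psi^p)\|_1
\le pL\|\psi\|_p^{p-1}\|\nabla\psi\|_p .
\]
Hence $\|\psi\|_p^p\le(pL)^p\|\nabla\psi\|_p^p$, and adding the two parts yields $\|\varphi-c\|_p^p\le(pL)^p\|\nabla\varphi\|_p^p$. Integrating
\[
w(x)|\varphi(y)|^p\le3^{p-1}\bigl(w(x)|\varphi(x)|^p+|\varphi(x)-c|^p+|\varphi(y)-c|^p\bigr)
\]
over $\Omega\times\Omega$ proves the lemma with $C_P=3^{p-1}|\Omega|\max\{1,2(pL)^p\}$.
\end{proof}

\subsection{The product estimate}
\label{sec:product}

\begin{proof}[Proof of Theorem~\ref{th:product}]
Fix $j$ and define $\varphi$ by \eqref{eq:phi}. Then $\varphi\in W^1_p(\Omega)$, and since both $f_j$ and $-f_j$ occur in the maximum,
\begin{equation}
\label{eq:between}
\min(\sigma,|f_j|)\le\varphi\le\sigma .
\end{equation}
We claim that
\begin{equation}
\label{eq:pointwise}
\hat u_j\varphi^p+|\nabla\varphi|^p\le q/\sigma\quad\text{a.e. in }\Omega .
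\end{equation}

At almost every point of $[\varphi<\sigma]$, by \eqref{eq:local}, there is an index $k$ with $\varphi=|f_k|$ and $|\nabla\varphi|=|\nabla f_k|$. At such a point $f_k<\sigma$, and $f_i>-\sigma$ for all $i$. Lemma~\ref{lem:key} therefore forces $u_k>\sigma$, whence
\[
\varphi^p+|\nabla\varphi|^p=|f_k|^p+|\nabla f_k|^p\le q/\sigma .
\]

At almost every point of $[\varphi=\sigma]$ we have $\nabla\varphi=0$. If $f_j\ge\sigma$ there, then $\hat u_j\varphi^p\le\hat u_j|f_j|^p\le q$. If not, then $f_k\le-\sigma$ for some $k$. We may assume that $u_k>\sigma$, since otherwise Lemma~\ref{lem:key} supplies another index with both properties. Thus $\varphi^p\le|f_k|^p\le q/\sigma$, and \eqref{eq:pointwise} is proved.

Lemma~\ref{lem:poincare} with $w=\hat u_j$ now gives
\begin{equation}
\label{eq:phi-bound}
\int_\Omega\hat u_j\dx\,\int_\Omega\varphi^p\dx\le\frac{C_P}{\sigma}\int_\Omega q\dx .
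\end{equation}
Finally,
\[
|f_j|^p\le K(\sigma^{-p}\varphi^p+q),
\]
by \eqref{eq:between} where $\varphi<\sigma$, and by Lemma~\ref{lem:growth} where $\varphi=\sigma$. Integrate this, multiply by $\int_\Omega\hat u_j\dx\le|\Omega|$ and use \eqref{eq:phi-bound}. The result is \eqref{eq:product} with
\begin{equation}
\label{eq:C0}
C_0=K\bigl(\sigma^{-p-1}C_P+|\Omega|\bigr).\qedhere
\end{equation}
\end{proof}

\subsection{Use of the separation hypothesis}
\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{th:kmv}]
Since $\min(u_i,M)\ge\min(1,M)\,\hat u_i$, we may take $M=1$. If no constant works in \eqref{eq:kmv}, there are $\mathbf u_n\in\mathbf U$ and $(A_n,\mathbf m_n)\in\mathcal A$ such that
\[
nD_n<E_n,\qquad\text{where}\quad
D_n=\int_\Omega q_n\dx,\quad E_n=\int_\Omega\sum_{i=1}^N|f_{in}|^p\dx .
\]
By Lemma~\ref{lem:growth},
\[
\int_\Omega|\mathbf u_n|_\infty^p\dx+E_n\le K(|\Omega|+D_n).
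\]
Hence $(n-K)D_n\le K|\Omega|$, so $D_n\to0$, and $\{\mathbf u_n\}$ is bounded in $L^p$.

Along a subsequence, each $\int_\Omega\hat u_{in}\dx$ tends to a limit $\mu_i\in[0,|\Omega|]$. Let $I=\{i\colon\mu_i=0\}$. For $i\in I$ we have $u_{in}\to0$ in measure. For $k\notin I$ and large $n$, Theorem~\ref{th:product} gives
\begin{equation}
\label{eq:fk}
\int_\Omega|f_{kn}|^p\dx\le\frac{2C_0}{\mu_k}\,D_n\to0 .
\end{equation}
Thus \eqref{eq:degenerate} holds, and the hypothesis forces $I=\varnothing$. Summing \eqref{eq:fk} over all $k$, we get $nD_n<E_n\le2C_0D_n\sum_k\mu_k^{-1}$ for arbitrarily large $n$, which is impossible.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:sign}]
For $T=\operatorname{diag}(t_1,\dots,t_N)$ with $0\le t_i\le1$, let $B=\mathrm{Id}-T+TG$. The determinant of $B$ is affine in each $t_i$ separately, so it attains its minimum at a vertex of $[0,1]^N$. There it equals $1$ or a principal minor of $G$. Hence $\det B\ge\kappa$ for every $T$. The entries of $B$ have modulus at most $1/\kappa$, so Cramer's rule gives
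\[
|\mathbf v|_\infty\le\frac{N!\,\kappa^{1-N}|B\mathbf v|_\infty}{\det B}\le\frac{|B\mathbf v|_\infty}{\theta}.
\]
Choose each $t_i$ so that $(B\mathbf v)_i=(1-t_i)v_i+t_i(G\mathbf v)_i$ is the point nearest to $0$ on the segment joining $v_i$ to $(G\mathbf v)_i$. For some $i$ this point has modulus at least $\theta|\mathbf v|_\infty$. The whole $i$th segment then lies on one side of the interval $(-\theta|\mathbf v|_\infty,\theta|\mathbf v|_\infty)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $G$ be $A$ with its $k$th column replaced by $\mathbf m$. A principal minor of $G$ that avoids the index $k$ is a principal minor of $A$. One that involves $k$ takes the form \eqref{eq:bordered} when the $k$th row and column are both moved to the last place. So Lemma~\ref{lem:sign} applies to $G$.

Let $\mathbf v$ be $\mathbf u$ with its $k$th coordinate replaced by $-1$. Then $|\mathbf v|_\infty\ge1$ and, for all $i$,
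\[
(G\mathbf v)_i=-f_i-a_{ik}u_k,\qquad|a_{ik}u_k|\le\sigma/\kappa=\theta/3 .
\]
The index $i$ given by Lemma~\ref{lem:sign} is not $k$, because $v_k<0$ while $(G\mathbf v)_k\ge-\sigma-\theta/3>-\theta$. Hence $v_i=u_i\ge0$, and so both $u_i$ and $(G\mathbf v)_i$ are at least $\theta$. This gives $u_i>\sigma$ and $-f_i\ge2\theta/3>\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Let $R=2/(\kappa\theta)$. If $|\mathbf u|_\infty>R$, Lemma~\ref{lem:sign} with $G=A$ and $\mathbf v=\mathbf u\ge0$ gives an index $i$ with
\[
u_i\ge\theta|\mathbf u|_\infty>1,\qquad
-f_i=(A\mathbf u)_i-m_i\ge\theta|\mathbf u|_\infty-\frac1\kappa\ge\frac\theta2|\mathbf u|_\infty ,
\]
so that $|\mathbf u|_\infty^p\le R^p\hat u_i|f_i|^p$. Therefore, in all cases,
\[
\max(1,|\mathbf u|_\infty)^p\le R^p\Bigl(1+\sum_{i=1}^N\hat u_i|f_i|^p\Bigr).
\]
Since $|f_i|\le(N+1)\kappa^{-1}\max(1,|\mathbf u|_\infty)$ for every $i$, we may take $K=R^p\bigl(1+N(N+1)^p\kappa^{-p}\bigr)$.
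\end{proof}

\end{document}
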